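\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tuple}[1]{\vec{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\PFP}{\mathrm{PFP}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\PTIME}{\mathrm{PTIME}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\XP}{\mathrm{XP}}
\newcommand{\AW}{\mathrm{AW}[*]}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\leo}{\leq_{\mathcal{O}}}
\newcommand{\inclogic}{\FO(\sub)}
\newcommand{\inc}[1]{\FO(\sub)({#1}\mbox{\rm-inc})}
\newcommand{\incforall}[1]{\FO(\sub)({#1}\forall)}
\newcommand{\both}[2]{\FO(\sub)({#1}\mbox{\rm-inc},{#2}\forall)}

\begin{document}

\title{Hierarchies in inclusion logic over ordered and almost ordered models}
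\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We compare the fragments of inclusion logic, under lax team semantics, that bound both the arity of inclusion atoms and the number of universal quantifiers. Already in finite ordered models, one fragment is contained in another only if both of its bounds are at most those of the other. The signature varies in this result. In a fixed signature we separate all arities on models with one ternary relation that are ordered up to pairs, and on graphs of degree three that are ordered up to sets of size four. These two lower bounds extend to partial fixed point logic with counting quantifiers. Strictness for a fixed signature with a linear order would imply $\AW\neq\XP$.
\end{abstract}

\section{Introduction}
This article concerns the expressive power of syntactical fragments of inclusion logic ($\inclogic$) \cite{galliani12}. This relative of dependence logic \cite{vaananen07} adds to first-order logic the atoms
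$$\tuple x\sub\tuple y,$$
which state that every value of $\tuple x$ in a team is also a value of $\tuple y$. Under the lax semantics, used throughout, it captures $\PTIME$ in finite ordered models \cite{gallhella13}.

Let $\inc{k}$ be the fragment whose inclusion atoms have arity at most $k$, and $\incforall{j}$ the fragment with at most $j$ universal quantifiers. Following work on dependence and independence logic \cite{durand12,galhankon13}, Hannula \cite{hannula} proved that
$$\incforall{1}=\inclogic\qquad\text{and}\qquad\inc{k-1}<\inc{k}\quad(k\geq 2).$$
The separation relies on the automorphisms of certain graphs of Grohe \cite{grohe96}. Hannula therefore left open what happens in ordered models, and whether either answer has consequences in complexity theory, as is the case for fixed point logics \cite{imhof96}. The following results are the closest to ours.
\begin{itemize}
\item Grohe \cite{grohe96} showed that on finite graphs $k$-ary transitive closure logic ($\TC^k$) is not contained in $(k-1)$-ary partial fixed point logic ($\PFP^{k-1}$). Grohe and Hella \cite{grohehella} extended the lower bound to all generalized quantifiers of arity $2k-1$, which forces the signature to grow with $k$.
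\item R\"onnholm \cite{ronnholm} translated $\inc{k}$ into $k$-ary existential second-order logic, and Hoelzel \cite{hoelzel} related $\inc{k}$ to greatest fixed point logic of bounded arity.
\item Hella, Luosto and V\"a\"an\"anen \cite{dimension} obtained arity hierarchies for formulae with free variables. All our separations are by sentences.
\end{itemize}

We strengthen Hannula's hierarchy theorem in two ways. Write $\both{k}{j}$ for the fragment obeying both bounds, and $\leo$ for containment in finite ordered models. Our first result (Theorem \ref{double}) is that
$$\both{k}{j}\leo\both{k'}{j'}\quad\Longleftrightarrow\quad k\leq k'\text{ and }j\leq j'.$$
Thus the arity hierarchy is strict in ordered models, and the universal hierarchy becomes strict as soon as the arity is bounded. The bare separation of arities can also be derived by combining R\"onnholm's translation with a theorem of Ajtai \cite{ajtai83}. We prove more: the separating property cannot even be approximated in lower arity.

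As in \cite{hannula}, the relation $\leo$ refers to all signatures. Our second result (Theorem \ref{almost}) keeps the signature fixed. We give a sentence with one $k$-ary inclusion atom and no universal quantifier that cannot be expressed in $\inc{k-1}$ on graphs of maximum degree three, even if the vertices are linearly ordered up to classes of size four. With a ternary relation in place of the edge relation, classes of size two suffice. The lower bound holds for $\PFP^{k-1}$ with all unary generalized quantifiers, so it also strengthens Grohe's theorem. For comparison, the graphs used in \cite{grohe96,hannula} carry no order and contain cliques of size $2k$.

We do not settle the case of a fixed signature with classes of size one, that is, with a linear order. We show in Theorem \ref{barrier} that either answer would separate complexity classes.

\section{Preliminaries}
In this section we fix our conventions and recall the facts that we need.

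\subsection{Notation}
Signatures are finite and relational. Models are finite and have at least two elements, and $M$ is the domain of $\M$. We write $[n]$ for $\{0,\ldots,n-1\}$. Functions are applied to tuples componentwise.

A model is \emph{ordered} if it interprets $<$ as a linear order. We write $\Lo\leo\Lo'$ if, in every signature containing $<$, each sentence of $\Lo$ is equivalent in ordered models to a sentence of $\Lo'$. \emph{Built-in relations} are extra symbols having one fixed but arbitrary interpretation on each domain $[n]$. The natural order is an example. A \emph{preorder of width $w$} is a total preorder $\preceq$ whose equivalence classes have at most $w$ elements.

\subsection{Inclusion Logic}
Formulae of $\inclogic$ are built from first-order literals and inclusion atoms $\tuple x\sub\tuple y$ by means of $\wedge,\vee,\exists,\forall$. The \emph{arity} of the atom is the common length of the variable tuples $\tuple x$ and $\tuple y$. A \emph{team} $X$ is a set of assignments with a common domain, and $X(\tuple x):=\{s(\tuple x)\mid s\in X\}$. We use $\models_s$ for Tarski semantics.

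\begin{definition}\label{semantics}
The relation $\M\models_X\phi$ is given by the following clauses:
\begin{itemize}
\item for a literal $\alpha$, $\M\models_X\alpha$ iff $\M\models_s\alpha$ for all $s\in X$;
\item $\M\models_X\tuple x\sub\tuple y$ iff $X(\tuple x)\sub X(\tuple y)$;
\item $\M\models_X\phi\wedge\psi$ iff $\M\models_X\phi$ and $\M\models_X\psi$;
\item $\M\models_X\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y,Z$ with $\M\models_Y\phi$ and $\M\models_Z\psi$;
\item $\M\models_X\exists v\phi$ iff there are non-empty sets $H(s)\sub M$, for $s\in X$, such that $\{s(a/v)\mid s\in X,a\in H(s)\}$ satisfies $\phi$;
\item $\M\models_X\forall v\phi$ iff $\{s(a/v)\mid s\in X,a\in M\}$ satisfies $\phi$.
\end{itemize}
A sentence is true in $\M$ if the team $\{\emptyset\}$ satisfies it.
\end{definition}

A formula $\phi(\tuple x)$ \emph{flatly defines} a query $Q$ if $\M\models_X\phi$ is equivalent to $X(\tuple x)\sub Q(\M)$. By Definition \ref{semantics}, connectives and quantifiers act on flatly defined queries as they do in Tarski semantics. In particular, a first-order formula flatly defines its usual query. The next theorem combines the Immerman--Vardi theorem and Immerman's normal form with Theorems 15 and 16 of \cite{gallhella13}.

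\begin{theorem}[\cite{immerman86,vardi82,gallhella13}]\label{ptime}
Every sentence of $\inclogic$ can be evaluated in polynomial time. In ordered models, every polynomial-time query is flatly defined by a formula of $\inclogic$.
\end{theorem}

Our upper bounds all have the following form, taken from an example in \cite{gallhella13}. For a first-order formula $\theta(\tuple x,\tuple y)$ with $|\tuple x|=|\tuple y|=k$, let
$$\Cyc[\theta]:=\exists\tuple x\,\exists\tuple y\,(\theta(\tuple x,\tuple y)\wedge\tuple y\sub\tuple x).$$
Regard $\theta$ as defining a directed graph on $M^k$. The sentence asks for a non-empty set of arcs in which every head is also a tail. As $M$ is finite, \emph{$\Cyc[\theta]$ is true iff this graph has a directed cycle}, where loops count as cycles.

\section{Hierarchies in Inclusion Logic}
Subsection \ref{s1} introduces the fragments and a normal form for them. Subsections \ref{s2} and \ref{s3} treat the two parameters in ordered models, and Subsection \ref{s4} treats fixed signatures.

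\subsection{Syntactical Fragments}\label{s1}

\begin{definition}
For $k,j\geq 0$, $\inc{k}$ consists of the sentences of $\inclogic$ whose inclusion atoms have arity at most $k$. Those among them with at most $j$ occurrences of $\forall$ form $\both{k}{j}$. For $k=0$ no inclusion atoms are allowed.
\end{definition}

\begin{theorem}\label{double}
For all $k,j,k',j'\geq 0$,
$$\both{k}{j}\leo\both{k'}{j'}\quad\Longleftrightarrow\quad k\leq k'\text{ and }j\leq j'.$$
\end{theorem}

The direction from right to left is trivial. Theorem \ref{universal} will exclude $j>j'$, and Corollary \ref{noforall} will exclude $k>k'$. Both use the next lemma. It is a version of the translations in \cite{ronnholm,hoelzel}, which we prove because we must keep track of universal quantifiers.

\begin{lemma}\label{normal}
Let $\phi\in\both{k}{j}$. There are new relation symbols $U_1,\ldots,U_q$ of arity at most $k$ and first-order formulae $\psi_0,\psi_1(\tuple z_1),\ldots,\psi_q(\tuple z_q)$ such that $\phi$ is equivalent to
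\begin{equation}\label{nf}
\exists U_1\ldots\exists U_q\Big(\psi_0\wedge\bigwedge_{1\leq i\leq q}\forall\tuple z_i\,\big(U_i(\tuple z_i)\rightarrow\psi_i(\tuple z_i)\big)\Big).
\end{equation}
Each $\psi_i$ is in negation normal form, is positive in $U_1,\ldots,U_q$, and has universal quantifiers nested at most $j$ deep.
\end{lemma}
\begin{proof}
By subformulae we mean their occurrences. Let $\alpha_1,\ldots,\alpha_q$ be the inclusion atoms of $\phi$, where $\alpha_i$ is $\tuple x_i\sub\tuple y_i$. For a subformula $\chi$, obtain $\chi^0$ by replacing each $\alpha_i$ with $U_i(\tuple x_i)$. For $\chi$ containing $\alpha_i$, define $\chi^i$ by the following rules and their mirror images, where the variables $\tuple z_i$ are new:
\begin{gather*}
\alpha_i^i:=U_i(\tuple x_i)\wedge\tuple y_i=\tuple z_i,\qquad(\chi\wedge\eta)^i:=\chi^i\wedge\eta^0,\qquad(\chi\vee\eta)^i:=\chi^i,\\
(\exists v\chi)^i:=\exists v\chi^i,\qquad(\forall v\chi)^i:=(\forall v\chi^0)\wedge(\exists v\chi^i).
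\end{gather*}
By induction, $\chi^i$ implies $\chi^0$. The formulae $\psi_i:=\phi^i$ have the required syntactical form.

Assume that $\M\models\phi$. Unfolding Definition \ref{semantics} gives a team $X_\chi$ satisfying each subformula $\chi$, with $X_\phi=\{\emptyset\}$. Let $U_i:=X_{\alpha_i}(\tuple y_i)$. Induction on $\chi$ shows that every $s\in X_\chi$ satisfies $\chi^0$. A second induction shows that if $\chi$ contains $\alpha_i$ and $\tuple a\in U_i$, then some $s\in X_\chi$ satisfies $\chi^i$ with $\tuple z_i=\tuple a$. For $\chi=\phi$ this gives \eqref{nf}.

Conversely, let $U_1,\ldots,U_q$ be as in \eqref{nf}. We define teams from the top down, starting with $X_\phi:=\{\emptyset\}$. If $\chi$ is a conjunct or a disjunct of $\eta$, then $X_\chi$ consists of the members of $X_\eta$ that satisfy $\chi^0$. If $\eta$ is $\exists v\chi$ or $\forall v\chi$, then $X_\chi$ consists of those $s(a/v)$, with $s\in X_\eta$ and $a\in M$, that satisfy $\chi^0$. All members of $X_\eta$ satisfy $\eta^0$. Hence the teams are related as Definition \ref{semantics} demands, the literals are satisfied, and $X_{\alpha_i}(\tuple x_i)\sub U_i$.

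Now let $\tuple a\in U_i$, so that $\phi^i$ holds with $\tuple z_i=\tuple a$. Descending from $\phi$ to $\alpha_i$, and using that $\chi^i$ implies $\chi^0$, we find in each team $X_\chi$ on the way an assignment that satisfies $\chi^i$ with $\tuple z_i=\tuple a$. Thus $U_i\sub X_{\alpha_i}(\tuple y_i)$, and $X_{\alpha_i}$ satisfies $\alpha_i$.\qed
\end{proof}

We use the lemma in the following form. On a domain of size $n$, the set $\Pi$ of \emph{positions} consists of a symbol $*$ and all pairs $(i,\tuple a)$ with $1\leq i\leq q$ and $|\tuple a|=|\tuple z_i|$. Thus $|\Pi|\leq(q+1)n^k$. A set $W\sub\Pi$ interprets $U_i$ as $\{\tuple a\mid(i,\tuple a)\in W\}$. Under this interpretation we write $\psi_\pi(W)$ for $\psi_0$ if $\pi=*$, and for $\psi_i(\tuple a)$ if $\pi=(i,\tuple a)$. The operator
$$F(W):=\{\pi\in\Pi\mid\M\models\psi_\pi(W)\}$$
is monotone. Call $W$ a \emph{witness} if $*\in W\sub F(W)$. Then $\M\models\phi$ iff there is a witness. Equivalently, $*$ belongs to the limit of the decreasing sequence
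\begin{equation}\label{run}
W^0:=\Pi,\qquad W^{t+1}:=F(W^t),
\end{equation}
which is reached within $|\Pi|$ steps.

\subsection{Strictness of the Universal Hierarchy in Bounded Arity}\label{s2}
We first show that no fixed arity can make up for one universal quantifier. The idea is to merge witnesses from many models so that each model supplies only one position.

\begin{theorem}\label{universal}
Let $k,j\geq 0$ and $m>2k+j$. The first-order sentence
$$\sigma:=\exists x_1\ldots\exists x_m\forall y_0\ldots\forall y_j\,R(\tuple x,\tuple y)$$
is not equivalent to any sentence of $\both{k}{j}$, even in the presence of arbitrary built-in relations.
\end{theorem}
\begin{proof}
Assume that $\phi\in\both{k}{j}$ is equivalent to $\sigma$, and apply Lemma \ref{normal}. Let $\ell$ bound the number of literals in each $\psi_i$. We work on a large domain $[n]$, where only $R$ varies.

If $\psi_\pi(W)$ is true, then it has a \emph{certificate}: a set $C$ of at most $\ell n^j$ tuples such that $\psi_\pi(W)$ stays true however $R$ is changed outside $C$. This follows by induction on the formula. A literal needs at most one tuple. For $\vee$ and $\exists$ we keep one true disjunct or instance. For $\wedge$ we take the union of two sets, and for $\forall$ the union of $n$ sets.

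For $\tuple a\in[n]^m$, the relation $R_{\tuple a}:=\{\tuple a\}\times[n]^{j+1}$ satisfies $\sigma$. In the resulting model, fix a witness $W_{\tuple a}$ and, for each $\pi\in W_{\tuple a}$, a certificate $C_{\tuple a,\pi}$ for $\psi_\pi(W_{\tuple a})$. Say that $\tuple a$ \emph{sees} $\tuple b\in[n]^m\setminus\{\tuple a\}$ if some $C_{\tuple a,\pi}$ contains a tuple beginning with $\tuple b$.

Each $\tuple a$ sees at most $D:=\ell n^j|\Pi|$ tuples. So every non-empty subset of $[n]^m$ has a member that sees or is seen by at most $2D$ of its members. Choosing greedily, we get a set $G\sub[n]^m$ in which no member sees another and $|G|\geq n^m/(2D+1)$. Since $(2D+1)|\Pi|=O(n^{2k+j})$, we can take $n>\ell$ so large that $|G|>|\Pi|$.

For $H\sub G$ let $W(H):=\bigcup_{\tuple a\in H}W_{\tuple a}$. As $|W(G)|<|G|$, there is a minimal $H\sub G$ with $|W(H)|<|H|$. It is non-empty, so $W:=W(H)$ contains $*$. Remove one element from $H$ to get $H'$. By minimality and Hall's theorem, the sets $W_{\tuple a}$ with $\tuple a\in H'$ have distinct representatives. These exhaust $W$, because $|H'|\geq|W|$. We thus have an injection $\pi\mapsto\tuple a_\pi$ from $W$ into $G$ with $\pi\in W_{\tuple a_\pi}$. Define
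$$R^*:=\bigcup_{\pi\in W}\big(C_{\tuple a_\pi,\pi}\cap R_{\tuple a_\pi}\big).$$

Let $\pi\in W$, and consider a tuple of $C_{\tuple a_\pi,\pi}$ beginning with $\tuple b\in[n]^m$. If $\tuple b=\tuple a_\pi$, it lies in both $R_{\tuple a_\pi}$ and $R^*$. Otherwise $\tuple a_\pi$ sees $\tuple b$, so $\tuple b\notin G$ and the tuple lies in neither. Hence the two relations agree on the certificate, and $\psi_\pi(W_{\tuple a_\pi})$ is true for $R^*$. By positivity, so is $\psi_\pi(W)$. Therefore $W$ is a witness, and $R^*$ satisfies $\phi$.

However, the tuples $\tuple a_\pi$ are distinct, so each $\tuple b\in[n]^m$ has at most $\ell n^j<n^{j+1}$ extensions in $R^*$. Thus $R^*$ does not satisfy $\sigma$, a contradiction.\qed
\end{proof}

The translation of \cite{hannula} expresses $\sigma$ with one universal quantifier and arity $m+j+1$. For fixed $j\geq 1$, Theorem \ref{universal} shows that this arity is asymptotically optimal up to a factor of two.

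\subsection{Strictness of the Arity Hierarchy in Ordered Models}\label{s3}
We use the property ``$|R|$ is even'', as Ajtai \cite{ajtai83} did for existential second-order logic.

\begin{theorem}\label{parity}
Let $k\geq 1$ and let $R$ be a $k$-ary relation symbol.
\begin{enumerate}
\item In ordered models, ``$|R|$ is even'' is defined by a sentence with a single inclusion atom, of arity $k$.
\item Let $\phi\in\inc{k-1}$ use $R$ and arbitrary built-in relations. There is a $d$ such that, for all large $n$, the fraction of relations $R\sub[n]^k$ on which $\phi$ agrees with ``$|R|$ is even'' is at most
$$\tfrac12+2^{-n^k/(\log n)^d}.$$
\end{enumerate}
\end{theorem}

The lower bound rests on the following theorem of H\aa stad. Circuits have AND and OR gates of unbounded fan-in, and their inputs may be negated.

\begin{theorem}[\cite{hastad14}]\label{hastad}
Fix $d$. If $f:\{0,1\}^N\to\{0,1\}$ is computed by a circuit of depth $d$ and size at most $S$, where $S\geq N$, then for uniformly random $x$
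$$\big|\mathbb{E}\,(-1)^{f(x)+x_1+\cdots+x_N}\big|\leq 2^{-\Omega(N/(\log S)^{d-1})}.$$
\end{theorem}

\begin{proof}[Theorem \ref{parity}]
For item 1, list $R$ lexicographically as $\tuple r_1,\ldots,\tuple r_N$. Let the first-order formula $\theta(\tuple x,\tuple y)$ say that $R$ is empty, or that $(\tuple x,\tuple y)=(\tuple r_p,\tuple r_{p+2})$ for some $p$, or that $N\geq 2$ and $(\tuple x,\tuple y)=(\tuple r_{N-1},\tuple r_1)$. For non-empty $R$, a cycle must use the last arc, and so one exists iff $N-1$ is odd. Hence $\Cyc[\theta]$ is as required.

For item 2, apply Lemma \ref{normal} and let $P:=|\Pi|=O(n^{k-1})$. An \emph{accepting run} is a sequence $\Pi=W^0\supseteq\cdots\supseteq W^P$ with $*\in W^P$. It is determined by the last stage containing each position, so there are at most $(P+1)^P$ accepting runs. For such a run $\rho$, let $f_\rho(R):=1$ if $\rho$ is the sequence \eqref{run} of the model given by $R$, and $f_\rho(R):=0$ otherwise. Every $R$ has exactly one sequence \eqref{run}, so $f:=\sum_\rho f_\rho$ is the characteristic function of $\phi$.

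The condition $f_\rho(R)=1$ is the conjunction, over $t<P$ and $\pi\in\Pi$, of $\psi_\pi(W^t)$ if $\pi\in W^{t+1}$ and of $\neg\psi_\pi(W^t)$ otherwise. Here $W^t$ and the built-in relations are fixed. Turning quantifiers into gates gives a circuit in the $n^k$ bits of $R$. Its depth $d$, and a polynomial in $n$ bounding its size, depend only on $\phi$. Since $\mathbb{E}(-1)^{|R|}=0$, Theorem \ref{hastad} bounds the fraction in question by
$$\tfrac12+\mathbb{E}\big[f(R)(-1)^{|R|}\big]\leq\tfrac12+(P+1)^P\,2^{-\Omega(n^k/(\log n)^{d-1})}.$$
As $(P+1)^P=2^{O(n^{k-1}\log n)}$, the claim follows.\qed
\end{proof}

\begin{corollary}\label{noforall}
For $k\geq 1$, $\both{k}{0}\not\leo\inc{k-1}$.
\end{corollary}
\begin{proof}
Let $D$ be a $2k$-ary relation symbol. Suppose that $\Cyc[D(\tuple x,\tuple y)]$ is equivalent in ordered models to a sentence of $\inc{k-1}$. Replace $D$ and $\neg D$ in that sentence by negation normal forms of the above $\theta$ and $\neg\theta$. By flatness the result defines ``$|R|$ is even'', contrary to Theorem \ref{parity}.\qed
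\end{proof}

Together with Theorem \ref{universal}, this proves Theorem \ref{double}.

\subsection{Strictness of the Arity Hierarchy in Almost Ordered Models}\label{s4}
In a fixed signature we prove the lower bound for a larger logic. Let $\Lo^m$ be the closure of the atomic formulae, with relation variables of arity at most $m$, under Boolean connectives and the following two operations. It has Tarski semantics.
\begin{itemize}
\item \emph{Unary generalized quantifiers.} For any isomorphism-closed class $Q$ of models with $r$ unary relations, $Qx(\psi_1,\ldots,\psi_r)$ says that the domain, together with the $r$ sets defined by the $\psi_i$, belongs to $Q$. This includes $\exists$, $\forall$ and all counting quantifiers.
\item \emph{Simultaneous partial fixed points.} In $[\PFP\;U_1\tuple z_1\!:\!\psi_1;\ldots;U_q\tuple z_q\!:\!\psi_q](\tuple y)$, the relations $U_i$ start empty and are repeatedly and simultaneously replaced by $\{\tuple z_i\mid\psi_i\}$. The formula holds if this process reaches a fixed point and $\tuple y$ is in its first component. Parameters and nesting are allowed.
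\end{itemize}
For $m\geq 1$, every sentence of $\inc{m}$ is expressible in $\Lo^m$. Indeed, the complements of the relations in \eqref{run} are the stages of such an iteration, and it remains to evaluate $\psi_0$ at the limit.

\begin{theorem}\label{almost}
Let $k\geq 2$, let $T$ be ternary and let $E$ be binary. There are sentences $\phi$ over $\{T\}$ and $\phi'$ over $\{E\}$, each with a single inclusion atom, of arity $k$, and without universal quantifiers, such that:
\begin{enumerate}
\item no sentence of $\Lo^{k-1}$ over $\{T,\preceq\}$ is equivalent to $\phi$ in all models where $\preceq$ is a preorder of width $2$;
\item no sentence of $\Lo^{k-1}$ over $\{E,\preceq\}$ is equivalent to $\phi'$ in all simple graphs of maximum degree $3$ where $\preceq$ is a preorder of width $4$.
\end{enumerate}
In particular, $\inc{k-1}<\inc{k}$ holds in both classes.
\end{theorem}

Both sentences will have the form $\Cyc[\theta]$, so they are also expressible in $\TC^k$. The proof has three steps.
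\begin{enumerate}
\item We give a condition under which $\Lo^m$ cannot distinguish two models. The division into rows and the local swapping of $m$ elements follow \cite{grohe96,hannula}. Generalized quantifiers are handled by bijections, as in \cite{hella96,grohehella}.
\item We build such models over $\{T,\preceq\}$. Where Grohe extends partial isomorphisms by Hrushovski's method, we use parity equations in the style of Cai, F\"urer and Immerman \cite{cfi}.
\item We code these models as graphs.
\end{enumerate}

\begin{definition}\label{pair}
Models $\A,\B$ with the same domain $M$ form an \emph{$(m,n)$-pair} if there are a mapping $\row:M\to\{0,\ldots,n+1\}$ and row-preserving permutations $h_1,\ldots,h_n$ of $M$ such that:
\begin{enumerate}
\item[(i)] the restriction of $h_c$ to the elements outside row $c$ is a partial isomorphism from $\A$ to $\B$;
\item[(ii)] for $c<c'$, the mappings $h_c$ and $h_{c'}$ agree outside the rows $c,\ldots,c'$;
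\item[(iii)] for $c<c'$ and every tuple $\tuple a$ of at most $m$ elements, none in row $c$ or $c'$, some automorphism $g$ of $\B$ fixes all elements outside the rows $c,\ldots,c'$ and satisfies $g(h_c(\tuple a))=h_{c'}(\tuple a)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{transfer}
For every sentence of $\Lo^m$ and all sufficiently large $n$, the sentence has the same truth value in the two models of any $(m,n)$-pair.
\end{lemma}
\begin{proof}
For a non-empty interval $I\sub\{1,\ldots,n\}$, let $\Gamma_I$ be the group of automorphisms of $\B$ that fix every element whose row is not in $I$.
\begin{itemize}
\item Elements $a,a'$ are \emph{$I$-matched} if $\row(a)\notin I$ and $a'=h_c(a)$ for some $c\in I$. By (ii), this then holds for all $c\in I$.
\item Relations $U,V$ of the same arity, at most $m$, are \emph{$I$-matched} if $V$ is $\Gamma_I$-invariant and
\begin{equation}\label{match}
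\tuple a\in U\Leftrightarrow h_c(\tuple a)\in V\quad\text{whenever $c\in I$ and $\tuple a$ has no entry in row $c$.}
\end{equation}
\end{itemize}
Both properties are inherited by non-empty subintervals of $I$. By induction on $\psi\in\Lo^m$ we find a number $d(\psi)\geq 1$, independent of the pair, with the following property: if $|I|\geq d(\psi)$ and $s,s'$ give $I$-matched values to every free element or relation variable of $\psi$, then
$$\A\models_s\psi\Leftrightarrow\B\models_{s'}\psi.$$
The lemma is the case $I=\{1,\ldots,n\}$.

For atomic formulae, $d(\psi):=1$ works by (i) and \eqref{match}. In the other cases let $d$ be the largest number assigned to an immediate subformula. For Boolean connectives take $d(\psi):=d$.

For $\psi=Qx(\psi_1,\ldots,\psi_r)$ take $d(\psi):=2d$. Choose disjoint subintervals $I_1,I_2$ of $I$ of length $d$, and $c_1\in I_1$, $c_2\in I_2$. Let $f(a):=h_{c_2}(a)$ if $\row(a)\in I_1$, and $f(a):=h_{c_1}(a)$ otherwise. Then $f$ permutes each row, and $a,f(a)$ are always $I_1$-matched or $I_2$-matched. By the induction hypothesis, $f$ maps the set defined by $\psi_i$ in $\A$ onto the set defined by $\psi_i$ in $\B$, for every $i$. Since $Q$ is closed under isomorphism, the claim follows.

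For a fixed point formula take $d(\psi):=(m+1)d$. Let $U_i^t$ and $V_i^t$ be its stages in $\A$ and $\B$. We show by induction on $t$ that they are $I$-matched for all $i$. This is clear for $t=0$; assume it for $t$. The group $\Gamma_I$ preserves all $V_i^t$ and all parameters given by $s'$, so it preserves $V_i^{t+1}$. For \eqref{match}, let $c\in I$ and let $\tuple a$ have no entry in row $c$. Among $m+1$ disjoint subintervals of $I$ of length $d$ there is one, $J$, that contains the row of no entry of $\tuple a$. Let $c'\in J$. The hypothesis for $\psi_i$, applied to $J$, gives
$$\tuple a\in U_i^{t+1}\Leftrightarrow h_{c'}(\tuple a)\in V_i^{t+1}.$$
By (iii), $h_{c'}(\tuple a)$ and $h_c(\tuple a)$ lie in the same $\Gamma_I$-orbit. Invariance of $V_i^{t+1}$ now yields \eqref{match}.

Since $|I|>m$, every tuple of length at most $m$ misses some row in $I$. Hence each of two $I$-matched relations determines the other. So either both iterations reach a fixed point or neither does, and in the first case the limits are $I$-matched. We conclude as in the atomic case.\qed
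\end{proof}

\begin{proof}[Theorem \ref{almost}, item 1]
Let $\phi:=\Cyc[\theta]$, where
$$\theta(\tuple x,\tuple y):=\bigwedge_{1\leq i<i'\leq k}x_i\neq x_{i'}\;\wedge\;\exists u\bigwedge_{1\leq i\leq k}T(x_i,u,y_i).$$
By Lemma \ref{transfer}, it suffices to construct for each $n$ a $(k-1,n)$-pair that $\phi$ distinguishes.

Let $L:=(n+2)k$. The domain consists of all $(i,t,a)$ with $0\leq i\leq k$, $0\leq t<L$ and $a\in\Ft$. Such an element has \emph{level} $t$, \emph{bit} $a$ and row $\lfloor t/k\rfloor$. If $i\geq 1$, it lies on \emph{track} $i$. The preorder compares the pairs $(i,t)$ lexicographically, so it has width $2$.

Let $e_1,\ldots,e_k$ be the unit vectors of $\Ft^k$. Put $v_t:=0$ if $k$ divides $t$, and $v_t:=e_r+e_{r+1}$ if $t\equiv r\pmod k$ with $1\leq r<k$. For $w\in\Ft^k$, let $\M_w$ be the model in which $T$ consists of the triples
\begin{align*}
\tr(i,t,a,b)&:=\big((i,t-1,a+b\,v_t(i)),\,(0,t,b),\,(i,t,a)\big)\qquad(1\leq t<L),\\
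\tr(i,0,0,b)&:=\big((i,L-1,w(i)),\,(0,0,b),\,(i,0,0)\big),
\end{align*}
for $1\leq i\leq k$ and $a,b\in\Ft$. We say that $\tr(i,t,a,b)$ has track $i$ and level $t$. Let $\A:=\M_0$ and $\B:=\M_{e_1}$.

\smallskip\noindent\emph{The sentence $\phi$ distinguishes $\A$ from $\B$.}
In $\A$, the tuples $((1,t,0),\ldots,(k,t,0))$ form a $\theta$-cycle. Suppose that $\B$ has a $\theta$-cycle. An arc with $u=(0,t,b)$ moves all $k$ entries along their tracks from level $t-1$ to level $t$, modulo $L$. So the cycle has an arc with $t=0$. Its head is also a tail and hence consists of $k$ distinct elements of the form $(i,0,0)$, one on each track. Along each of the next $L-1$ arcs, the vector of bits, indexed by tracks, changes by $0$ or $v_t$. It therefore has even weight at level $L-1$. But the following arc requires it to be $e_1$, a contradiction.

\smallskip\noindent\emph{The models form a $(k-1,n)$-pair.}
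A \emph{flip} is a function $g:\{0,\ldots,k\}\times[L]\to\Ft$ with $g(i,0)=0$ for all $i$. It acts on the domain by $(i,t,a)\mapsto(i,t,a+g(i,t))$, preserving the rows and $\preceq$. Write $g_t:=(g(1,t),\ldots,g(k,t))$. If $t\geq 1$ and
\begin{equation}\label{sound}
g_t=g_{t-1}+g(0,t)\,v_t,
\end{equation}
then $g$ permutes the triples of level $t$ by
\begin{equation}\label{action}
\tr(i,t,a,b)\mapsto\tr\big(i,t,a+g(i,t),b+g(0,t)\big).
\end{equation}
Moreover, $g$ maps the triple $\tr(i,0,0,b)$ of $\M_w$ to the triple $\tr(i,0,0,b)$ of $\M_{w+g_{L-1}}$.

Let $h_c$ be the flip that has value $1$ exactly at the pairs $(1,t)$ with $t\geq ck$. It satisfies \eqref{sound} for all $t\neq ck$, and its vector at level $L-1$ is $e_1$. Thus, for each $t\neq ck$, it maps the level $t$ triples of $\A$ onto those of $\B$. Every triple of level $ck$ meets row $c$, so (i) holds. Condition (ii) is clear.

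For (iii), let $c<c'$ and let $\tuple a$ have at most $k-1$ entries, none in row $c$ or $c'$. Some track $p$ contains no entry of $\tuple a$. Put $g(0,t):=1$ exactly when $t=ck+r$ or $t=c'k+r$ for some $1\leq r<p$. Define the vectors $g_t$ by $g_0:=0$ and \eqref{sound}. Since
$$\sum_{1\leq r<p}(e_r+e_{r+1})=e_1+e_p,$$
we have $g_t=e_1+e_p$ in the rows strictly between $c$ and $c'$, and $g_t=0$ outside the rows $c,\ldots,c'$. In particular $g_{L-1}=0$. So $g$ is an automorphism of $\B$ that fixes everything outside these rows.

Consider an entry of $\tuple a$ in a row strictly between $c$ and $c'$. It is not on track $p$, so $g$ changes its bit iff it is on track $1$. The same is true of $h_c$. Hence both $g\circ h_c$ and $h_{c'}$ fix this entry. The remaining entries lie in rows where $h_c$ and $h_{c'}$ agree and $g$ is the identity. Thus $g(h_c(\tuple a))=h_{c'}(\tuple a)$.\qed
\end{proof}

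\begin{proof}[Theorem \ref{almost}, item 2]
Let $K$ be the graph consisting of
\begin{itemize}
\item disjoint triangles $\Delta_l=\{\alpha_l,\beta_l,\gamma_l\}$ for $0\leq l\leq 3k$,
\item edges $\beta_l\alpha_{l+1}$ for $0\leq l<3k$,
\item further vertices $\delta_l$, called \emph{ports}, with edges $\gamma_l\delta_l$ for $1\leq l\leq 3k$.
\end{itemize}
Its \emph{root} is $\beta_0$. The graph $G_w$ contains a separate copy $K_z$ of $K$ for every element $z$ of $\M_w$. For every triple $\tr(i,t,a,b)=(z_1,z_2,z_3)$ it also contains a vertex $\langle i,t,a,b\rangle$, joined to the port $\delta_{3(i-1)+r}$ of $K_{z_r}$ for $r=1,2,3$. The vertex set does not depend on $w$. An element occurs in a given coordinate of at most two triples of a given track. Hence ports have degree at most $3$, and so do all other vertices.

The only triangles of $G_w$ are the copies of the $\Delta_l$. Two of them are joined by an edge only if they are consecutive in some $K_z$. An injective homomorphism from $K$ to $G_w$ therefore maps the chain of triangles onto the chain of some $K_z$. It cannot reverse the chain, since $\Delta_{3k}$ has two vertices of degree $3$ in $K$, whereas a copy of $\Delta_0$ has only one in $G_w$. So it maps the endpoints of the edges $\beta_l\alpha_{l+1}$ to their copies in $K_z$. The same follows for $\gamma_1,\ldots,\gamma_{3k-1}$, then for $\gamma_{3k}$ by its degree, and finally for the ports.

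Let $T'(x_1,x_2,x_3)$ be an existential first-order formula stating the following: there are injective homomorphisms $f_1,f_2,f_3$ of $K$ into the graph with $f_r(\beta_0)=x_r$ such that, for some $1\leq i\leq k$, the three vertices $f_r(\delta_{3(i-1)+r})$ have a common neighbour. Only the vertices $\langle i,t,a,b\rangle$ are adjacent to three ports. Hence $T'$ defines in $G_w$ exactly the copy of $T$ on the roots. Obtain $\phi'$ from $\phi$ by replacing $T$ with $T'$. Then $\phi'$ is true in $G_0$ and false in $G_{e_1}$.

The vertices of $K_z$ inherit the level, the row and the track (if any) of $z$. The vertex $\langle i,t,a,b\rangle$ has level $t$, row $\lfloor t/k\rfloor$ and track $i$. A flip $g$ maps $K_z$ canonically onto $K_{g(z)}$, and acts on the vertices $\langle i,t,a,b\rangle$ by the rule \eqref{action}. The orbits of the group of flips have at most four elements. Ordering the orbits linearly gives a preorder of width $4$ that all flips preserve.

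It remains to check Definition \ref{pair} for $G_0$ and $G_{e_1}$. Disregarding the edges at the vertices $\langle i,ck,a,b\rangle$, which lie in row $c$, the flip $h_c$ maps the edges of $G_0$ onto those of $G_{e_1}$. This gives (i). The action of a flip $g$ on a vertex of level $t$ depends only on $g(0,t)$ and, if the vertex is on a track $i$, on $g(i,t)$. This gives (ii). Each vertex is on at most one track, so for (iii) we can choose $p$ and $g$ as before. This $g$ is an automorphism of $G_{e_1}$, and $g(0,t)=0$ outside the rows $c$ and $c'$. Hence the same computation shows that $g(h_c(\tuple a))=h_{c'}(\tuple a)$. Lemma \ref{transfer} completes the proof.\qed
\end{proof}

\section{Conclusion}
We have determined all containments between the fragments $\both{k}{j}$ in ordered models, and we have separated the arities in fixed signatures with almost linear orders. The table summarizes the results.
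\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{5.6cm}|p{5.8cm}|}
\hline
Models & Result\\\hline
Linear order, arbitrary signature & strict in arity; for each arity, strict in the number of $\forall$\\\hline
Preorder of width 2, one ternary relation & strict in arity\\\hline
Preorder of width 4, graphs of degree 3 & strict in arity\\\hline
Linear order, fixed signature & open, see Theorem \ref{barrier}\\\hline
\end{tabular}
\end{center}

For the last line we prove an analogue of Imhof's theorem on fixed point logics \cite{imhof96}, as asked for in \cite{hannula}. Recall that $\XP$ consists of the parameterized problems decidable in time $N^{f(p)}+f(p)$, where $N$ is the input length, $p$ is the parameter and $f$ is computable. First-order model checking on graphs, parameterized by the length of the sentence, is complete for the class $\AW$ under fixed-parameter many-one reductions, and $\mathrm{W}[1]\sub\AW\sub\XP$ \cite{flumgrohe}. We know of no proof even of $\mathrm{W}[1]\neq\XP$.

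\begin{theorem}\label{barrier}
Let $\tau$ contain $<$ and at least one other relation symbol of positive arity. If some $\inc{k}$ has the full power of $\inclogic$ in ordered $\tau$-models, then $\PTIME\neq\PSPACE$. If no $\inc{k}$ does, then $\AW\neq\XP$.
\end{theorem}
\begin{proof}
The first part follows Imhof's argument. Assume a collapse at $k\geq 1$. By \eqref{run}, each sentence of $\inc{k}$ can be evaluated in space $O(n^k)$. A binary word of length $n$ can be coded on the diagonal of a relation of an ordered $\tau$-model of size $n$. So by Theorem \ref{ptime}, $\PTIME\sub\mathrm{DSPACE}(n^k)$. The space hierarchy theorem gives $\PTIME\neq\PSPACE$.

For the second part, assume that $\AW=\XP$. Consider the following problem. The input is a word $u$ and a number $p$, the parameter, which codes a deterministic machine and an exponent $c$. The question is whether the machine accepts $u$ within $(|u|+2)^c$ steps. This problem is in $\XP$. Hence there are a constant $e$, a function $f$ and an algorithm that computes from $(u,p)$, in time $f(p)(|u|+2)^e$, a graph $G$ and a first-order sentence $\chi$ of length at most $f(p)$ such that the answer is positive iff $G\models\chi$.

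Let $u$ be the standard code of an ordered $\tau$-model $\M$ with domain $[n]$. There is a $d$, depending only on $\tau$ and $e$, such that for each fixed $p$ the algorithm halts within $n^d$ steps when $n$ is large. Whenever it halts within this time, we identify the vertices of $G$ with an initial segment of $[n]^d$. Define queries $V(p,\tuple x)$, $A(p,\tuple x,\tuple y)$ and $S(p,z)$ on $\M$, where $p$ now ranges over $[n]$. They state that the algorithm halts on $(u,p)$ within $n^d$ steps and that, respectively, $\tuple x$ is a vertex of $G$, $(\tuple x,\tuple y)$ is an edge of $G$, and $z$ is the G\"odel number of $\chi$. These queries and their complements are computable in polynomial time. By Theorem \ref{ptime}, they are flatly defined by six formulae of $\inclogic$. Let $k$ be the largest arity of an inclusion atom in these formulae.

Now let $\phi$ be any $\tau$-sentence of $\inclogic$, and let $p$ code a machine and an exponent that decide it. Let $\chi_1,\ldots,\chi_r$ be the graph sentences of length at most $f(p)$, with G\"odel numbers $z_1,\ldots,z_r$. Obtain $\chi_i^*$ from $\chi_i$ by letting its variables range over the $d$-tuples in $V(p,\cdot)$ and reading edges as $A(p,\cdot,\cdot)$. In all large ordered $\tau$-models, $\phi$ is equivalent to
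$$\bigvee_{1\leq i\leq r}\big(S(p,z_i)\wedge\chi_i^*\big).$$
The fixed numbers $p$ and $z_i$ are first-order definable from $<$. The finitely many small models can be described up to isomorphism by first-order sentences. So $\phi$ is equivalent in all ordered $\tau$-models to a first-order sentence over $\tau\cup\{V,A,S\}$. Put this sentence into negation normal form and substitute the six formulae for the literals in $V$, $A$ and $S$. By flatness, we obtain an equivalent sentence of $\inc{k}$. Since $k$ does not depend on $\phi$, the hierarchy collapses.\qed
\end{proof}

Thus the width $2$ in Theorem \ref{almost} cannot be lowered to $1$ without proving $\AW\neq\XP$. Two questions that may be more accessible are whether Theorem \ref{universal} has a counterpart on unordered graphs, and what the exact arity needed to save a universal quantifier is.

\end{document}
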